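\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\textit{#1.}}{\ $\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\CV}{\mathcal C_V}
\newcommand{\CVI}{\mathcal C_{VI}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\Dyn}{\mathit{Dyn}}

\title{The confluent and canonical dynamics of Painlevé V:\\ a short proof of the comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} \textsl{Two groups of birational maps act on the cubic surface attached to the fifth Painlevé equation. The confluent dynamics is transported from the braid action of Painlevé VI. The canonical dynamics is generated by the tame monodromy, an exponential torus and two Stokes operators. Paul and Ramis proved that the two groups become equal once one element is adjoined to each. We give a short proof, valid for all values of the parameters. Up to constant factors, two coordinates of the surface are the diagonal entries of a single matrix. The relevant braid fixes this matrix and moves only one vector of the basis, so its action can be read from a determinant and a trace.}

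\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Under the Riemann-Hilbert correspondence, the non linear monodromy of the sixth Painlevé equation becomes an action of braids on a cubic surface. Two classical facts about this action are the only results that we use without proof; see \cite{DM}, \cite{Iw}, \cite{CL}.
\medskip

\noindent\textbf{1- The Fricke relation.} Let $M_1,\dots,M_4\in SL_2(\C)$ satisfy $M_1M_2M_3M_4=I$, and let $a_i=\tr M_i$. The point $X=(\tr M_2M_3,\ \tr M_3M_1,\ \tr M_1M_2)$ lies on the surface $\CVI$ with equation
\[F_{VI}=X_1X_2X_3+X_1^2+X_2^2+X_3^2-\Theta_1X_1-\Theta_2X_2-\Theta_3X_3+\Theta_4=0,\]
where $\Theta_i=a_ia_4+a_ja_k$ for $\{i,j,k\}=\{1,2,3\}$, and $\Theta_4=a_1a_2a_3a_4+\sum a_i^2-4$.
\medskip

\noindent\textbf{2- The braid action.} The pure braids act on $\CVI$ by polynomial automorphisms. This action is generated by $h_{1,2}$ and $h_{2,3}$. Here $h_{i,i+1}$ is induced by applying $M\mapsto(M_iM_{i+1})M(M_iM_{i+1})^{-1}$ to $M_i$ and $M_{i+1}$, and keeping the other two matrices. The usual third generator $h_{3,1}$ is the inverse of their product.
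\medskip

For the fifth equation, the monodromy and Stokes data define another cubic surface $\CV$ \cite{PS}. M.~Klime\v{s} \cite{Kl} found birational maps $\Phi_\kappa$ from $\CV$ to surfaces $\CVI$. He transported the braid action through them and deduced formulas for the non linear Stokes operators. K.~Hiroe and D.~Yamakawa \cite{HY} have since constructed such maps for general untwisted wild character varieties. E.~Paul and J.-P.~Ramis \cite{PR} compared the transported group $\Conf(P_V)$ with a group $\Dyn(\CV)$ defined from the equation of $\CV$ alone. Their comparison theorem \cite[\S5.4]{PR} states that
\[\Conf^\sharp(P_V)=\Dyn^\sharp(\CV),\]
where $\sharp$ denotes the extension by one explicit element. We know of no proof other than theirs. It computes the Stokes matrices of the braided data by an $LDU$ decomposition, passes to trace coordinates, and then to a sequence of cluster charts.
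\bigskip

\textbf{Contents of this article.} We prove this equality from the definitions (Theorem \ref{main}), with no genericity assumption. Section 1 reads the surface $\CV$ and the maps $\Phi_\kappa$ from the diagonal of one matrix, which becomes $M_2M_3$ on the Painlevé VI side. Section 2 uses the invariance of $M_2M_3$ under $h_{2,3}$ to obtain the confluent dynamics directly in factored form, and then compares the groups.

The definitions, the use of a mixed basis of eigenvectors, and the identities stated in Propositions \ref{tame}, \ref{twist} and \ref{formal} come from \cite{PR}, which builds on \cite{Kl}. So does the deduction of the theorem from these identities. The tame action was computed in \cite{PR15} and \cite{Kl}, and the equation of $\CV$ is written as a determinant condition in \cite{LNR}. Our contribution is the short derivation of the identities, which is where the work of the original proof lies.

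\section{The character variety $\chi_V$}

We fix arbitrary parameters $e_0\in\C^*$ and $a_3,a_4\in\C$.

\subsection{The cubic surface}

\begin{defi}
A wild datum is a tuple $\rho=(U_1,M_0,U_2,M_3,M_4)$ of matrices in $SL_2(\C)$ with product $I$, such that $\tr M_3=a_3$, $\tr M_4=a_4$ and
\[U_1=\begin{pmatrix}1&0\\u_1&1\end{pmatrix},\quad
M_0=\begin{pmatrix}e_0&0\\0&e_0^{-1}\end{pmatrix},\quad
U_2=\begin{pmatrix}1&u_2\\0&1\end{pmatrix}.\]
Its coordinates $x(\rho)$ are
\[x_1=M_3[2,2],\quad x_2=M_4[2,2],\quad x_3=\tr(M_3M_4)=e_0+e_0^{-1}+e_0u_1u_2.\]
\end{defi}

The character variety $\chi_V$ is the quotient of the set of wild data by diagonal conjugation. (This is $\chi_V^+$ in \cite{PR}; replacing $e_0$ by $e_0^{-1}$ gives $\chi_V^-$.) The surface $\CV\subset\C^3$ is defined by
\[F_V=x_1x_2x_3+x_1^2+x_2^2-\theta_1x_1-\theta_2x_2-e_0x_3+\theta_4=0,\]
with $\theta_1=a_3+e_0a_4$, $\theta_2=a_4+e_0a_3$, $\theta_4=e_0^2+e_0a_3a_4+1$. We put $z_1=x_1x_2-e_0$.

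The central object is the matrix $N=M_0U_2M_3=U_1^{-1}M_4^{-1}$. Its first row is that of $M_4^{-1}$, and its second row is $e_0^{-1}$ times that of $M_3$. Since $M_4^{-1}[1,1]=M_4[2,2]$, it has the form
\begin{equation}\label{N}
N=\begin{pmatrix}x_2&p\\q&x_1/e_0\end{pmatrix}.
\end{equation}

\begin{prop}\label{cubic}
The surface $\CV$ is irreducible, with function field $\C(x_1,x_2)$. It contains all the points $x(\rho)$, and each of its points with $z_1\neq0$ is of this form.
\end{prop}

\begin{proof}
Set $\ell_1=a_4-x_2-x_1/e_0$ and $\ell_2=x_1+x_2/e_0-a_3$. Then
\[F_V=z_1(x_3-e_0-e_0^{-1})-e_0\ell_1\ell_2.\]
As $z_1$ is prime to $\ell_1\ell_2$, the first assertion follows. A datum is determined by $N,u_1,u_2$ through $M_4^{-1}=U_1N$ and $M_3=U_2^{-1}M_0^{-1}N$. The conditions $\det N=1$, $\tr M_4=a_4$, $\tr M_3=a_3$ read
\[e_0pq=z_1,\qquad u_1p=\ell_1,\qquad e_0u_2q=\ell_2.\]
They imply $z_1u_1u_2=\ell_1\ell_2$, which is $F_V=0$. If $z_1\ne0$, they have a solution with $p=1$, and $F_V=0$ determines $x_3$.
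\end{proof}

\subsection{The confluent morphisms}

Let $\kappa\in\C^*$ and $D_\kappa=\mathrm{diag}(\kappa,\kappa^{-1})$. A wild datum defines a quadruple with product $I$:
\[\varphi_\kappa(\rho)=(M_1,M_2,M_3,M_4),\qquad M_1=U_1D_\kappa,\quad M_2=D_\kappa^{-1}M_0U_2.\]
From now on $\CVI$ has the parameters $a_1=\kappa+\kappa^{-1}$, $a_2=e_0/\kappa+\kappa/e_0$, $a_3$, $a_4$. By (\ref{N}),
\begin{equation}\label{diag}
\text{the diagonal of }\ M_2M_3=D_\kappa^{-1}N\ \text{ is }\ (x_2/\kappa,\ \kappa x_1/e_0).
\end{equation}

\begin{prop}\label{Phi}
Put $y_0=\theta_2-x_2-x_1x_3$. The point of $\CVI$ attached to $\varphi_\kappa(\rho)$ is $\Phi_\kappa(x(\rho))$, where
\[\Phi_\kappa(x)=\left(\frac{x_2}{\kappa}+\frac{\kappa x_1}{e_0},\ \ \frac{x_1}{\kappa}+\frac{\kappa y_0}{e_0},\ \ x_3\right).\]
This formula defines a birational morphism from $\CV$ to $\CVI$.
\end{prop}

We use the half braid $\beta(\rho)=(U_1,M_0,U_2,M_3M_4M_3^{-1},M_3)$. It is a wild datum for the parameters obtained by exchanging $a_3$ with $a_4$, hence $\theta_1$ with $\theta_2$.

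\begin{lemma}\label{half}
We have $x(\beta(\rho))=(y_0,x_1,x_3)$.
\end{lemma}

\begin{proof}
Only the first coordinate needs an argument. Let $B=M_3M_4$, so that $B[2,2]=(U_1M_0U_2)[1,1]=e_0$. The identity $M+M^{-1}=(\tr M)I$, applied to $M_3$, $B$ and $M_4$ in turn, gives
\[BM_3^{-1}=a_3B-BM_3=a_3B-x_3M_3+M_4^{-1}=a_3B-x_3M_3+a_4I-M_4.\]
The $[2,2]$ entry is $a_3e_0-x_3x_1+a_4-x_2=y_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Phi}]
Clearly $X_3=x_3$, and (\ref{diag}) gives $X_1$. The matrix $M_2(M_3M_4M_3^{-1})$ is the inverse of $M_3M_1$. So $X_2$ is the value of $X_1$ for the datum $\beta(\rho)$, and Lemma \ref{half} completes the formula. By Proposition \ref{cubic}, $\Phi_\kappa$ maps $\CV$ into $\CVI$.

For fixed $x_3$, the map $\Phi_\kappa$ is affine in $(x_1,x_2)$, with determinant $(x_3-\kappa^2/e_0-e_0/\kappa^2)/e_0$. It is therefore an automorphism of the complement of a plane in $\C^3$, and it remains to see that $F_{VI}$ is irreducible. Its cubic part is $X_1X_2X_3$, so a linear factor would be proportional to some $X_i-c$. But $F_{VI}|_{X_i=c}$ contains the monomials $X_j^2$, $j\neq i$, and is not zero.
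\end{proof}

\section{Dynamics on $\chi_V$}

All the groups below consist of birational maps of $\CV$. We write $f^*y=y\circ f$, so that $(f_1\circ f_2)^*=f_2^*f_1^*$.

\begin{defi}
The confluent dynamics $\Conf(P_V)$ is the group generated by the maps $g_{i,j}(\kappa)=\Phi_\kappa^{-1}\circ h_{i,j}\circ\Phi_\kappa$, for all $\kappa\in\C^*$.
\end{defi}

It suffices to take $(i,j)=(1,2)$ and $(2,3)$. By Propositions \ref{cubic} and \ref{Phi}, these maps can be computed at a general point $x(\rho)$ as follows. We apply the braid to $\varphi_\kappa(\rho)$ and conjugate the result to some $\varphi_\kappa(\rho')$. The image point is then $x(\rho')$.

\subsection{The tame dynamics}

The polynomial $F_V$ is monic of degree two in $x_1$, and also in $x_2$. Exchanging the roots gives two involutions of $\CV$:
\[\sigma_1(x)=(\theta_1-x_1-x_2x_3,\ x_2,\ x_3),\qquad \sigma_2(x)=(x_1,\ y_0,\ x_3).\]
The tame dynamics is generated by $g=\sigma_1\circ\sigma_2$.

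\begin{prop}\label{tame}
For every $\kappa$, we have $g_{1,2}(\kappa)=g$.
\end{prop}

\begin{proof}
The braid conjugates $M_1,M_2$ by $M_1M_2=B^{-1}$. Up to a global conjugation, it conjugates $M_3,M_4$ by $B$ instead, and this is the operation $\beta\circ\beta$. By Lemma \ref{half}, used twice, the image of $x$ is $(\theta_1-x_1-y_0x_3,\ y_0,\ x_3)=\sigma_1(\sigma_2(x))$.
\end{proof}

\subsection{The confluent dynamics}

\begin{prop}\label{twist}
We have $g_{2,3}(\kappa)^*x_1=e_0/x_2$ and $g_{2,3}(\kappa)^*z_1=\kappa^2x_2^{-2}z_1$.
\end{prop}

\begin{proof}
Call a basis $(u,v)$ \emph{mixed} for a quadruple if $M_2u=(e_0/\kappa)u$ and $M_1v=\kappa^{-1}v$. This says exactly that the quadruple, written in this basis, belongs to the image of $\varphi_\kappa$.

Let $(u,v)$ be the standard basis, which is mixed for $\varphi_\kappa(\rho)$, and let $C=M_2M_3$. We may assume that $\det(Cu,v)=x_2/\kappa$ is not zero. Then $(Cu,v)$ is a mixed basis for the braided quadruple
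\[(M_1,\ CM_2C^{-1},\ CM_3C^{-1},\ M_4).\]
The product of the two middle matrices is still $C$. By (\ref{diag}), the image point $x'$ is thus obtained by reading the diagonal $(x_2'/\kappa,\ \kappa x_1'/e_0)$ of the same operator $C$ in the basis $(Cu,v)$. Cramer's rule and the invariance of the trace give
\[\frac{\kappa x_1'}{e_0}=\frac{\det(Cu,Cv)}{\det(Cu,v)}=\frac{\kappa}{x_2},\qquad
\frac{x_2'}{\kappa}=\tr C-\frac{\kappa}{x_2}=\frac{x_2}{\kappa}+\frac{\kappa z_1}{e_0x_2}.\]
Hence $x_1'=e_0/x_2$ and $x_1'x_2'-e_0=\kappa^2x_2^{-2}z_1$.
\end{proof}

\subsection{The canonical dynamics}

Besides $y_0=\sigma_2^*x_2$, we set $y_1=x_1$, $y_2=x_2$, $y_3=\sigma_1^*x_1$, and $z_k=y_ky_{k+1}-e_0$ for $k=0,1,2$. From $g^*=\sigma_2^*\sigma_1^*$ we get
\begin{equation}\label{shift}
g^*y_2=y_0,\qquad g^*y_3=y_1,\qquad g^*z_2=z_0.
\end{equation}
The pairs $(y_1,z_1)$, $(y_2,z_1)$ and $(y_2,z_2)=\sigma_1^*(y_2,z_1)$ are birational coordinates on $\CV$.

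\begin{defi}
The canonical dynamics is the group $\Dyn(\CV)=\langle g,T_{y_1},s_1,s_2\rangle$. The exponential torus $T_{y_1}$ consists of the maps $(y_1,z_1)\mapsto(y_1,\lambda z_1)$, $\lambda\in\C^*$, and the Stokes operators are
\[s_k:\ (y_k,z_k)\mapsto\big(y_k(1+z_k/e_0),\ z_k\big),\qquad k=1,2.\]
\end{defi}

Since $y_{k+1}=(z_k+e_0)/y_k$, the operator $s_k$ fixes $z_k$ and satisfies
\begin{equation}\label{stokes}
s_k^*y_{k+1}=e_0/y_k,\qquad (s_k^{-1})^*y_k=e_0/y_{k+1}.
\end{equation}
For a non zero $r\in\C(y_2)$, we define
\[t(r):\ (y_2,z_1)\mapsto(y_2,\ rz_1).\]
Then $t(r)\circ t(r')=t(rr')$. The maps $t(\lambda)$, $\lambda\in\C^*$, form the torus $T_{y_2}$. By (\ref{stokes}) and Proposition \ref{twist},
\begin{equation}\label{factor}
s_1T_{y_1}s_1^{-1}=T_{y_2},\qquad g_{2,3}(\kappa)=s_1^{-1}\circ t(\kappa^2y_2^{-2}).
\end{equation}
Indeed, the conjugate of an element of $T_{y_1}$ fixes $y_2$ and multiplies $z_1$ by $\lambda$. In the second equality, both sides pull $(y_1,z_1)$ back to $(e_0/y_2,\ \kappa^2y_2^{-2}z_1)$.

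\begin{prop}\label{formal}
We have $t(r)^*z_2=z_2/r$. The formal monodromy $\widehat m=s_2^{-1}\circ g\circ s_1^{-1}$ is equal to $t(e_0^{-2}y_2^4)$.
\end{prop}

\begin{proof}
The coefficient of $x_3$ in $F_V$ is $x_1x_2-e_0$, so $R(y)=F_V(e_0/y,y,x_3)$ depends only on $y$. By the definition of $\sigma_1$ and $\sigma_2$, we have over the function field of $\CV$
\[F_V(\xi,y_2,x_3)=(\xi-y_1)(\xi-y_3),\qquad F_V(y_1,\xi,x_3)=(\xi-y_0)(\xi-y_2).\]
Substituting $\xi=e_0/y_2$ in the first identity and $\xi=e_0/y_1$ in the second gives
\[z_2=y_2^2R(y_2)/z_1,\qquad z_0=y_1^2R(e_0/y_1)/z_1.\]
The first formula proves that $t(r)^*z_2=z_2/r$. With (\ref{stokes}), the two formulas also show that $(s_1^{-1})^*z_0=e_0^2y_2^{-2}R(y_2)/z_1=e_0^2y_2^{-4}z_2$. We now pull back by $s_2^{-1}$, $g$ and $s_1^{-1}$ in turn, using (\ref{shift}) and (\ref{stokes}):
\[(y_2,z_2)\ \longmapsto\ (e_0/y_3,\ z_2)\ \longmapsto\ (e_0/y_1,\ z_0)\ \longmapsto\ (y_2,\ e_0^2y_2^{-4}z_2).\]
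The last pair is also the pull-back of $(y_2,z_2)$ by $t(e_0^{-2}y_2^4)$.
\end{proof}

\subsection{Comparison of the two dynamics}

The extensions considered in \cite[\S5.4]{PR} are the following.

\begin{defi}
We set $\Conf^\sharp(P_V)=\langle\Conf(P_V),b\rangle$ and $\Dyn^\sharp(\CV)=\langle\Dyn(\CV),\mu\rangle$, where
\[b:\ (y_2,z_1)\mapsto(y_2,\ y_2^2z_1),\qquad \mu:\ (y_2,z_2)\mapsto(y_2,\ e_0^{-1}y_2^2z_2).\]
\end{defi}

Thus $b=t(y_2^2)$, and $\mu=t(e_0y_2^{-2})$ by Proposition \ref{formal}. In \cite{PR} the map $\mu$ is denoted by $\widehat m^{1/2}$. Strictly speaking, it is $\mu^{-1}$ whose square is $\widehat m$; both give the same extension.

\begin{theorem}\label{main}
For all $e_0\in\C^*$ and $a_3,a_4\in\C$,
\[\Conf^\sharp(P_V)=\Dyn^\sharp(\CV)=\langle g,\ T_{y_2},\ s_1,\ b\rangle.\]
\end{theorem}

\begin{proof}
By (\ref{factor}), $g_{2,3}(\kappa)=(b\circ s_1)^{-1}\circ t(\kappa^2)$, and $\kappa^2$ takes all values in $\C^*$. With Proposition \ref{tame}, this gives
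\[\Conf(P_V)=\langle g,\ T_{y_2},\ b\circ s_1\rangle.\]
Among the generators of $\Dyn(\CV)$, we may replace $T_{y_1}$ by $T_{y_2}$, by (\ref{factor}). We may also replace $s_2$ by $\widehat m$, which is $t(e_0^{-2})\circ b^2$ by Proposition \ref{formal}. Hence
\[\Dyn(\CV)=\langle g,\ T_{y_2},\ s_1,\ b^2\rangle.\]
Adjoining $b$ to the first group, or $\mu=t(e_0)\circ b^{-1}$ to the second, yields $\langle g,T_{y_2},s_1,b\rangle$.
\end{proof}

\section{Conclusion and open questions}

\textbf{Conclusion.} The proof rests on three elementary facts: the identity $M+M^{-1}=(\tr M)I$ for the tame braid, Cramer's rule for the other braid, and the factorization of a quadratic polynomial for the formal monodromy. Several steps of \cite{PR} are no longer needed:
\begin{itemize}
\item[--] the $LDU$ decomposition and the explicit inverse of $\Phi_\kappa$;
\item[--] the Stokes and monodromy matrices of the datum braided by $h_{2,3}$, and the formulas for $g_{3,1}(\kappa)$;
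\item[--] the explicit quartic exchange polynomials and their reciprocity;
\item[--] the Borel subgroups of the symplectic Cremona group.
\end{itemize}
The relation between these groups and the analytic wild dynamics of the foliation is a separate theorem of Klime\v{s} \cite{Kl}, quoted in \cite[\S5.5]{PR}. It is neither used nor reproved here.
\bigskip

\noindent\textbf{Open problem.} The unfolding maps of \cite{HY} transport braid actions to other wild character varieties. Can these actions also be read from the minors of a matrix that the braid fixes, as in Proposition \ref{twist}?

\end{document}
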